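\documentclass[letterpaper,10pt,conference]{ieeeconf}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\always}{\square}
\newcommand{\eventually}{\Diamond}
\newcommand{\until}{\,\mathcal{U}\,}
\newcommand{\LTLX}{\mathrm{LTL}_{\backslash\bigcirc}}
\newcommand{\DS}{\mathbb{D}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BS}{\mathcal{B}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\tiles}{\mathcal{S}}
\newcommand{\cells}{\mathcal{T}}
\newcommand{\pieces}{\mathcal{P}}
\newcommand{\Tr}{\mathit{Trace}}
\newcommand{\Words}{\mathit{Words}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\reg}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
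\newtheorem{exmp}{Example}

\title{\LARGE\bf Finitely Many Polynomial Barrier Certificates Suffice:\\
Complete Verification of Robust Temporal Logic Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that automata and barrier certificates give a complete method for temporal logic verification of nonlinear systems, up to an arbitrarily small disturbance of the dynamics. Consider a continuous vector field on a compact semialgebraic domain, with arbitrary semialgebraic atomic propositions. For any $0\le\eps<\eps'$, a single finite family of polynomial certificates proves, under disturbances of size $\eps$, every next-free linear temporal logic formula that holds under disturbances of size $\eps'$. The propositions are evaluated exactly and in continuous time. For rational polynomial data, one algorithm decides a given formula at every rational disturbance level, with at most one exception. The gap between the two levels cannot be removed: for one undisturbed cubic system and one formula, verification is $\Pi^1_1$-hard as a region varies.
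\end{abstract}

\section{Introduction}

We give a sound method for verifying continuous-time systems against linear temporal logic without the next operator ($\LTLX$), and prove that it succeeds on every specification that tolerates some disturbance of the dynamics. Our starting point is the method of Wongpiromsarn, Topcu and Lamperski \cite{WTL}. They split the accepting runs of an automaton for the negated specification into triples of states and refute triples by barrier certificates \cite{PJ}. Their main result \cite[Prop.~1]{WTL} is only a sufficient condition, and it fails on simple reachability properties. We replace it by a more general condition on a finite collection $\BS$ of certificates, called a barrier system, which determines an $\omega$-regular language $\lang(\BS)$. Let $\DS_\eps$ denote the system under disturbances of size at most $\eps$. Our main result (Theorem~\ref{thm:main}) provides, for any $0\le\eps<\eps'$, a barrier system made of polynomials with
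\begin{equation}\label{eq:main}
\Tr(\DS_\eps)\subseteq\lang(\BS)\subseteq\Tr(\DS_{\eps'}).
\end{equation}

Completeness through robustness has been studied for abstraction-based methods, by Fr\"anzle for safety \cite{Fraenzle} and by Damm, Pinto and Ratschan \cite{DPR} and Liu \cite{Liu17} for temporal logic in discrete time. The form of \eqref{eq:main} is taken from Liu's robustly complete abstractions. The closest result is his continuous-time theorem \cite{Liu19}, which also covers sampled-data control. Besides a gap between two disturbance levels, it needs a positive margin on the atomic propositions. Such a margin already falsifies the requirement that a trajectory enter a region and then never leave it (Example~\ref{ex:run}). We need no margin on the propositions, and removing it is the main difficulty. Platzer and Qian \cite{PQ} also treat semialgebraic sets exactly, under a weaker robustness assumption than ours, for bounded-time safety.

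On the side of certificates, converse theorems are known for safety, eventuality and reach-avoid-stay properties \cite{PR,Ratschan,Meng}, and sound proof rules are known for temporal logics in continuous time \cite{DM,HS}. Closure certificates and co-B\"uchi barrier certificates subsume the method of \cite{WTL} for discrete-time systems \cite{MTZ,MTZ2}. Kordabad et al.\ \cite{KMMS} recently obtained certificates for stochastic differential equations that are complete for each initial state. These are Borel functions constrained through the transition kernel of a sampled process, and general formulas are evaluated on labels with hysteresis. Our certificates are polynomials, constrained through the vector field itself. To our knowledge, no earlier completeness theorem for such certificates covers all of $\LTLX$.

It is natural to ask for completeness without any robustness. We obtain it for analytic systems and a fragment that includes response properties with open targets (Corollary~\ref{cor:open}). We disprove it for the full logic, for every effective proof rule based on polynomial inequalities among continuously differentiable functions and their derivatives (Theorem~\ref{thm:hard} and Corollary~\ref{cor:norule}).

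Sections~\ref{sec:prelim} and~\ref{sec:prob} fix the setting. Section~\ref{sec:sound} defines barrier systems and proves soundness. Section~\ref{sec:moves} represents trajectories by chains of semialgebraic moves, and Section~\ref{sec:bc} builds certificates from these chains. Section~\ref{sec:proc} states the verification procedure. Its limits are the subject of Section~\ref{sec:disc}, after which we return to the running example.

\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the Euclidean norm and $\cl{Y}$ for the closure of $Y$. Throughout, $\X\subset\reals^n$ is compact and semialgebraic, and $f:\X\to\reals^n$ is continuous. Each member $p$ of a finite set $\Pi$ of atomic propositions has a semialgebraic region $\reg{p}\subseteq\X$. Regions may overlap, touch, have lower dimension, or be neither open nor closed. The \emph{label} of $x$ is $\lambda(x)=\{p\mid x\in\reg{p}\}$. If $\lambda$ is constant on a set $T$, its value is written $\lambda(T)$.

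\subsection{Traces of Disturbed Systems}

For $\eps\ge0$, the system $\DS_\eps$ is given by
\begin{equation}\label{eq:sys}
|\dot x(t)-f(x(t))|\le\eps\quad\text{for almost every }t.
\end{equation}
A Lipschitz solution with values in $\X$ is an \emph{$\eps$-arc} if its domain is a compact interval, and an \emph{$\eps$-trajectory} if its domain is $[0,\infty)$. The system of \cite{WTL} is $\DS_0$. Condition \eqref{eq:sys} says that $x(t)-\int^t f(x(s))\,ds$ is $\eps$-Lipschitz, so it passes to uniform limits.

A curve $x$ has the \emph{word} $a_0a_1\ldots$ if its domain splits into consecutive nonempty bounded intervals $J_0,J_1,\ldots$ with $\lambda\circ x=a_i$ on $J_i$. The intervals may be points, and for an arc there are finitely many. This is the notion of trace in \cite{WTL}.\footnote{We take the label to be constant also between two equal consecutive letters, as the proof of \cite[Lemma~5]{WTL} requires.} Two words are \emph{equivalent} if they can be written as $a_0^{k_0}a_1^{k_1}\ldots$ and $a_0^{l_0}a_1^{l_1}\ldots$ with positive integers $k_i,l_i$. All words of a given curve are equivalent. We let $\Tr(\DS_\eps)$ consist of the words equivalent to a word of some $\eps$-trajectory.

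\subsection{Temporal Logic and Automata}

Formulas of $\LTLX$ are built from $\mathit{True}$ and $\Pi$ using Boolean connectives and $\until$. The operators $\eventually$ and $\always$ are derived as usual. The set $\Words(\varphi)$ of infinite words satisfying $\varphi$ is closed under equivalence. It is also $\omega$-regular, that is, it is the language $\lang(\A)$ of a nondeterministic B\"uchi automaton (NBA) $\A=(Q,2^\Pi,\to,Q_0,F)$ \cite{BK}. Complementation and closure under equivalence preserve $\omega$-regularity \cite{BK,PWW}. We write $\DS_\eps\models\varphi$ if $\Tr(\DS_\eps)\subseteq\Words(\varphi)$.

\subsection{Semialgebraic Sets}

We use the following standard facts \cite{BCR,vdD}. First-order definitions from semialgebraic sets give semialgebraic sets, and the first-order theory of the real field is decidable. A semialgebraic family of nonempty sets has a semialgebraic selection. A semialgebraic function of one variable is piecewise $C^1$ and piecewise monotone. We also need two decomposition theorems.

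\begin{itemize}
\item[(F1)] Every semialgebraic set is a finite disjoint union of semialgebraic sets $M$, each relatively open in the zero set of a polynomial map $G:\reals^n\to\reals^c$, $c\ge0$, whose Jacobian has rank $c$ on $M$ \cite[Secs.~3.3, 9.1]{BCR}.
\item[(F2)] Every bounded semialgebraic subset of $\reals^n$ is a finite disjoint union of semialgebraic sets, each of which is, in its own orthonormal coordinates, a graph $\{x_n=\zeta_1(x')\}$ or a band $\{\zeta_1(x')<x_n<\zeta_2(x')\}$ with $\zeta_1<\zeta_2$. Here $x'$ ranges over a semialgebraic $C^1$ submanifold of $\reals^{n-1}$, on which the $\zeta_i$ are semialgebraic $C^1$ functions with bounded gradients. This is part of the decomposition into L-regular cells \cite{KP}.
\end{itemize}

\section{Problem Formulation}\label{sec:prob}

\noindent{\bf Problem statement:} Find finite certificates that imply $\DS_\eps\models\varphi$, and determine when they exist.

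\smallskip
Since $\Tr(\DS_\eps)$ grows with $\eps$, each formula has a \emph{critical level}
\[
\eps^*(\varphi)=\inf\{\eps\ge0\mid\DS_\eps\not\models\varphi\}\in[0,\infty].
\]
We say that $\varphi$ holds \emph{robustly} if $\eps^*(\varphi)>0$.

\begin{exmp}\label{ex:run}
Let $\X=[-2,2]$, $f(x)=1-x$, $\reg{p}=[0,2]$ and $\varphi=\neg p\until\always p$. We will see that $\eps^*(\varphi)=1$. The method of \cite{WTL} succeeds only if each violating word has a finite substring that occurs in no trace. It therefore fails here, because $\emptyset^\omega$ violates $\varphi$ and all its finite substrings occur in traces. A margin on the propositions does not help either: near $0$, neither $p$ nor $\neg p$ holds with a margin, so the strengthened formula is false.
\end{exmp}

\section{Automata-Based Verification with Barrier Systems}\label{sec:sound}

We use certificates for two purposes: to forbid a direct passage from one set to another, and to forbid staying in a set forever. For a function $B$ that is $C^1$ near $\X$, put
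\[
\partial_\eps B(x)=\nabla B(x)\cdot f(x)+\eps|\nabla B(x)|.
\]
This bounds from above the derivative of $B$ along solutions of \eqref{eq:sys}.

\begin{defn}\label{def:block}
Let $T,T'\subseteq\X$ each have constant label. A pair of $C^1$ functions $B,B'$ \emph{blocks} $(T,T')$ if
\begin{itemize}
\item[(B1)] $B\ge0$ on $T'$, while $B=0$ and $\partial_\eps B<0$ on $T\cap\cl{T'}$;
\item[(B2)] $B'\le0$ on $T$, while $B'=0$ and $\partial_\eps B'<0$ on $\cl{T}\cap T'$.
\end{itemize}
Alternatively, a single $C^1$ function $B$ \emph{blocks} $(T,T')$ if
\begin{itemize}
\item[(B3)] $B\le0$ on $T$, $B>0$ on $T'$, and $\partial_\eps B\le0$ at all points with label $\lambda(T')$ in a neighborhood of $T\cap\cl{T'}$.
\end{itemize}
\end{defn}

Condition (B3) is not needed for completeness. It accommodates the non-strict certificates of \cite{WTL}.

\begin{defn}
A \emph{barrier system $\BS$ at level $\eps$} consists of a finite partition $\cells$ of $\X$ into \emph{cells} of constant label, a list of ordered pairs of cells together with functions that block them, and a finite set $\mathcal V$ of $C^1$ functions. It is \emph{polynomial} if its cells are semialgebraic and its functions are polynomials.

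A set of cells is \emph{transient} if some $V\in\mathcal V$ satisfies $\partial_\eps V<0$ on the closure of their union. An infinite sequence $T_0T_1\ldots$ of cells is \emph{admissible} if no $(T_i,T_{i+1})$ is listed as blocked and the set of cells that occur infinitely often is not transient. The language $\lang(\BS)$ consists of the words equivalent to $\lambda(T_0)\lambda(T_1)\ldots$ for an admissible sequence. We say that $\BS$ \emph{proves} $\varphi$ if $\lang(\BS)\subseteq\Words(\varphi)$.
\end{defn}

These ingredients are familiar: see \cite{Tiwari} for cells whose transitions are pruned by Lie derivatives, and \cite{PR,BBW} for eventuality certificates and transient sets.

Whether $\BS$ proves $\varphi$ is a question about a finite graph. Let $\A$ be an NBA whose language is closed under equivalence, such as an NBA for $\neg\varphi$. The \emph{product graph} has nodes $\cells\times Q$, with an edge $(T,q)\to(T',q')$ whenever $(T,T')$ is not blocked and $q\xrightarrow{\lambda(T)}q'$. A strongly connected component is \emph{accepting} if it is reachable from $\cells\times Q_0$ and contains a cycle through $\cells\times F$. Then $\lang(\BS)\cap\lang(\A)=\emptyset$ if and only if the cells of each accepting component form a transient set. Indeed, an accepting run over an admissible sequence ends up in an accepting component, and subsets of transient sets are transient. Conversely, any accepting component can be reached and then traversed entirely, infinitely often.

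A curve that has a word may still change cells infinitely often in bounded time. The next lemma deals with this.

\begin{lem}\label{lem:sample}
Let an arc $x:[a,b]\to\X$ have a word. Fix $\theta>0$ and a finite partition of $\X$. There are times $a=t_0<\dots<t_m=b$, with gaps at most $\theta$, such that each $i<m$ satisfies one of the following, where $T\ni x(t_i)$ and $T'\ni x(t_{i+1})$ are parts of the partition.
\begin{itemize}
\item[(i)] The label is constant on $(t_i,t_{i+1}]$, and $x(s)\in T'$ for times $s>t_i$ arbitrarily close to $t_i$.
\item[(ii)] The label is constant on $[t_i,t_{i+1})$, and $x(s)\in T$ for times $s<t_{i+1}$ arbitrarily close to $t_{i+1}$.
\end{itemize}
In particular, $\lambda(x(t_0))\ldots\lambda(x(t_m))$ is a word of $x$.
\end{lem}
\begin{proof}
For each $t$ choose $r(t)\in(0,\theta)$ with the following property and its mirror image to the left of $t$: on $(t,t+r(t))\cap[a,b]$ the label is constant, and every part visited there is visited at times arbitrarily close to $t$ in that interval. By Cousin's lemma \cite{Bartle}, $[a,b]$ is a finite union of nonoverlapping closed intervals, each of which contains a tag $t$ and lies in $(t-r(t),t+r(t))$. Take all the endpoints and tags.
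\end{proof}

\begin{prop}\label{prop:sound}
Every barrier system $\BS$ at level $\eps$ satisfies $\Tr(\DS_\eps)\subseteq\lang(\BS)$. Hence, if $\BS$ proves $\varphi$, then $\DS_\eps\models\varphi$.
\end{prop}
\begin{proof}
Let $x$ be an $\eps$-trajectory that has a word. Apply Lemma~\ref{lem:sample} to $\cells$ on each $[k,k+1]$, with $\theta=1/(k+1)$. It suffices to show that the sampled cells form an admissible sequence. Suppose a consecutive pair $(T,T')$ is blocked.

In case (i), $x(t_i)\in T\cap\cl{T'}$. Just after $t_i$, condition (B1) forces $B(x(s))<0$, and (B3) forces $B(x(s))\le0$. Either contradicts $x(s)\in T'$. In case (ii), $x(t_{i+1})\in\cl{T}\cap T'$. This set is empty under (B3). Under (B2), $B'(x(s))>0$ just before $t_{i+1}$, which contradicts $x(s)\in T$.

Finally, suppose $\partial_\eps V<0$ on the closure of the union of the cells sampled infinitely often. Then $\partial_\eps V\le-c<0$ on a neighborhood of this compact set in $\X$. The gaps tend to zero and the speed is bounded, so $x$ eventually stays in that neighborhood. Thus $V(x(t))\to-\infty$, which is impossible on $\X$.
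\end{proof}

Nothing that the original method verifies is lost.

\begin{prop}\label{prop:subsume}
If the procedure of \cite[Sec.~VII]{WTL} verifies $\varphi$ with $C^1$ certificates $B_1,\dots,B_m$, then $\varphi$ is proved by a barrier system at level $0$ that uses only these functions and the zero function.
\end{prop}
\begin{proof}
By \cite[Lemma~2 and the proof of Prop.~1]{WTL}, each word violating $\varphi$ then has a substring $a_0\ldots a_k$ of one of two kinds. In the first, $k=1$ and the sets $\lambda^{-1}(a_0)$, $\lambda^{-1}(a_1)$ have disjoint closures. In the second, there are sets $Y_0\supseteq\lambda^{-1}(a_0)$, $Y_1\supseteq\lambda^{-1}(a_k)$, $Y\supseteq\bigcup_i\lambda^{-1}(a_i)$ and an index $j$ such that $B_j\le0$ on $Y_0$, $B_j>0$ on $\cl{Y_1}$, and $\partial_0B_j\le0$ on $\cl{Y}\setminus\cl{Y_1}$.

Partition $\X$ by the label and by the truth values of $B_j>0$, and block every pair that the available functions can block. Cells that spell a substring of the first kind are blocked by $B=B'=0$. Cells that spell a substring of the second kind include a consecutive pair $(T,T')$ with $B_j\le0$ on $T$ and $B_j>0$ on $T'$. It satisfies (B3), with the complement of $\cl{Y_1}$ as the neighborhood. So no admissible sequence spells a violating word.
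\end{proof}

\section{Representative Chains of Moves}\label{sec:moves}

To prove a converse, we must join fragments of different trajectories using only a small extra disturbance. A straight connection may cross a thin region and change the word. We therefore first cut the regions into sets within which nearly straight connections exist.

\subsection{Nearly Convex Sets}

A set $S$ is \emph{$\eta$-convex} if any $x,y\in S$ are joined by a semialgebraic Lipschitz curve $\gamma:[0,1]\to S$ with $|\dot\gamma-(y-x)|\le\eta|y-x|$ almost everywhere. The next lemma is a variant of a decomposition of Kurdyka and Orro \cite{KO}, who control the length of the curve. We need to control its velocity.

\begin{lem}\label{lem:convex}
For every $\eta>0$, each bounded semialgebraic set has a finite partition into $\eta$-convex semialgebraic sets.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By (F2), it suffices to treat a graph or band with $|\nabla\zeta_i|\le C$. Put $\eta'=\eta/(2C+3)$. Partition the base so that each $\nabla\zeta_i$ varies by at most $\eta'$ on each part, and refine by induction into $\eta'$-convex parts. We show that the portion $S$ above one part is $\eta$-convex.

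Let $x,y\in S$ and $d=|y-x|$. Join $x'$ to $y'$ in the part by a curve $\gamma$ as in the definition, and put $u_i=\zeta_i\circ\gamma$. Then
\[
|\dot u_i-\nabla\zeta_i(x')\cdot(y'-x')|\le(C+1)\eta'd,
\]
so $\dot u_i$ takes values in an interval of length $\omega=2(C+1)\eta'd$. Let $l(s)=x_n+s(y_n-x_n)$.

For a graph, put $\alpha=u_1$. The mean of $\dot\alpha$ is $\dot l$, so $|\dot\alpha-\dot l|\le\omega$.

For a band, choose $\theta>0$ such that $u_1+\theta\le u_2-\theta$ on $[0,1]$, with $l$ between these two functions at $0$ and at $1$. Let $\alpha$ be the median of $u_1+\theta$, $l$ and $u_2-\theta$. If $u_1+\theta>l$ somewhere, then $\dot u_1-\dot l$ takes both signs, and so $|\dot u_1-\dot l|\le\omega$. The same holds for $u_2$ if $u_2-\theta<l$ somewhere. Hence again $|\dot\alpha-\dot l|\le\omega$.

In both cases $(\gamma,\alpha)$ joins $x$ to $y$ in $S$, with velocity error at most $\eta'd+\omega=\eta d$.
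\end{proof}

\begin{lem}\label{lem:boundary}
Let $S$ be semialgebraic and $\eta$-convex, and let $x\in\cl S$, $y\in S$, $\theta>0$. There is a semialgebraic Lipschitz curve $\gamma$ on $[0,1]$ from $x$ to $y$ with $\gamma((0,1])\subseteq S$ and $|\dot\gamma-(y-x)|\le\eta|y-x|+\theta$.
\end{lem}
\begin{proof}
Join points of $S$ close to $x$ to the point $y$. This shows that for each $s\in(0,1)$ some $c(s)\in S$ satisfies
\[
|c(s)-x-s(y-x)|<(\eta|y-x|+\theta/2)s.
\]
Choose $c$ semialgebraic, and put $c(0)=x$. Each coordinate of $\dot c$ is monotone near $0$, and its limit is that of the corresponding coordinate of $(c(s)-x)/s$. So $\dot c$ obeys the required bound on $(0,s_1]$ for small $s_1$. On $[s_1,1]$, join $c(s_1)$ to $y$ by $\eta$-convexity. The velocity there is within $\eta|v|$ of $v=(y-c(s_1))/(1-s_1)$, and $v\to y-x$ as $s_1\to0$.
\end{proof}

\subsection{Moves}

Fix $0\le\eps<\eps'$, and put
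\[
\delta=(\eps'-\eps)/8,\qquad\mu=\max_\X|f|+\eps'.
\]
Choose a polynomial field $g$ with $|g-f|\le\delta$ on $\X$, a Lipschitz constant $\ell>0$ of $g$ on $\X$, and $h=\delta/(\ell\mu)$. By Lemma~\ref{lem:convex}, $\X$ has a finite partition $\tiles$ into semialgebraic $\delta/(2\mu)$-convex sets of constant label. We call them \emph{tiles} and write $S(x)$ for the tile of $x$.

For $x,y\in\X$ and $t\in(0,h]$, write $x\prec_t y$ if
\begin{equation}\label{eq:prec}
|y-x-tg(x)|<(\eps+3\delta)t+\ell\mu t^2.
\end{equation}
This condition is open in $(x,y,t)$. Its right side is at most $(\eps+4\delta)t$, so it implies $|y-x|\le\mu t$. It has two further properties.
\begin{itemize}
\item[(P1)] Every $\eps$-arc satisfies $x(s)\prec_t x(s+t)$ for $0<t\le h$. Indeed, the left side of \eqref{eq:prec} is then at most $(\eps+\delta)t+\ell\mu t^2/2$.
\item[(P2)] If $x\prec_s y\prec_t z$ and $s+t\le h$, then $x\prec_{s+t}z$. To see this, add the two inequalities and use $t|g(y)-g(x)|\le\ell\mu st$.
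\end{itemize}

There is a \emph{move} from $x$ to $y$ of \emph{duration} $t$ if $x\prec_t y$ and, in addition, $x\in\cl{S(y)}$ or $y\in\cl{S(x)}$. Its \emph{type} is $(S(x),S(y))$. The set of moves is semialgebraic. A \emph{chain} is a sequence of consecutive moves, and its word lists the labels of its points. By (P2), a nonempty chain of duration at most $h$ whose endpoints lie in the same tile can be \emph{merged} into one move.

Moves can be executed by $\DS_{\eps'}$, and a move that lasts long enough absorbs an error in its starting point.

\begin{lem}\label{lem:realize}
For each $\tau>0$ there is a finite semialgebraic partition $\pieces_\tau$ of $\X$ into \emph{pieces}, refining $\tiles$, with the following property. Consider a move from $x$ to $y$ of duration $t$. Suppose that $\tilde x=x$, or that $t\ge\tau$ and $\tilde x$ lies in the piece of $x$. Then some semialgebraic $\eps'$-arc of duration $t$ leads from $\tilde x$ to $y$ and has the word $\lambda(x)\lambda(y)$.
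\end{lem}
\begin{proof}
Take pieces of diameter at most $\delta\tau$ such that every tile, and the closure of every tile, is a union of pieces. Then $|\tilde x-x|\le\delta t$, so $v=(y-\tilde x)/t$ satisfies $|v-g(x)|\le\eps+5\delta$ and $|v|\le\mu-2\delta$.

We have $\tilde x\in S(x)$, and $\tilde x\in\cl{S(y)}$ or $y\in\cl{S(x)}$. Apply Lemma~\ref{lem:boundary} with $\theta=\delta t/2$, to $S(y)$ in the first case and in reverse to $S(x)$ in the second. After rescaling time, we obtain a curve $z:[0,t]\to\X$ from $\tilde x$ to $y$ with the required word and $|\dot z-v|\le\delta$. It satisfies $|z-x|\le\mu t$. Therefore
\[
|\dot z-f(z)|\le\delta+(\eps+5\delta)+\ell\mu h+\delta=\eps'.
\]
\end{proof}

\subsection{An $\omega$-Regular Language of Chains}

An arc may change its label so rapidly that none of its moves lasts long. The next lemma repairs this without changing the word, by borrowing moves from other arcs.

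\begin{lem}\label{lem:long}
There is $\tau>0$ with the following property. For every $\eps$-arc on $[0,h/2]$ that has a word, some chain has the same endpoints, the same duration, an equivalent word, and a move of duration at least $\tau$.
\end{lem}
\begin{proof}
Otherwise, let $x_k$ be a counterexample for $\tau=1/k$. Lemma~\ref{lem:sample}, applied to $\tiles$, and (P1) turn $x_k$ into a chain $c_k$ with an equivalent word, whose moves last at most $1/k$. Pass to a subsequence, again indexed by $k$, such that $x_k$ converges uniformly to an $\eps$-arc $x_\infty$. We may also assume, for each type $e$, that the set of starting times of the moves of type $e$ in $c_k$ converges in the Hausdorff metric to a closed set $E_e$, or is always empty, in which case $E_e=\emptyset$.

The boundaries of the finitely many sets $E_e$ are nowhere dense. So some interval $J=[a-\sigma,a+4\sigma]\subset(0,h/2)$, $\sigma>0$, is contained in or disjoint from each $E_e$. Choose sample times $s_k\to a$ and $s_k'\to a+3\sigma$ of $c_k$. Now fix $k$ so large that:
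\begin{itemize}
\item $1/k<\sigma/2$, $s_k<a+\sigma/2$ and $s_k'>a+2\sigma$;
\item the types $e_1,\dots,e_m$ of the successive moves of $c_k$ between $s_k$ and $s_k'$ satisfy $J\subseteq E_{e_j}$;
\item for all $u\in[a+\sigma,a+2\sigma]$,
\[
x_k(s_k)\prec_{u-s_k}x_\infty(u)\prec_{s_k'-u}x_k(s_k').
\]
\end{itemize}
The last requirement can be met by (P1), the openness of \eqref{eq:prec}, and compactness.

Choose $a+\sigma<u_1<\dots<u_m<a+2\sigma$. For each $j$, the chains $c_l$ contain moves of type $e_j$ whose starting and ending times tend to $u_j$ as $l\to\infty$. Their endpoints tend to $x_\infty(u_j)$. For a large $l$, replace the part of $c_k$ between $s_k$ and $s_k'$ by these $m$ moves, at their own times. This leaves $m+1$ gaps. The two ends of each gap lie in one tile. For large $l$ they also satisfy \eqref{eq:prec}, by the last requirement, (P1) for $x_\infty$, and openness. So each gap is a move.

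The new chain has a word equivalent to that of $c_k$, and its first gap lasts more than $\sigma/2>1/k$. This contradicts the choice of $x_k$.
\end{proof}

\begin{prop}\label{prop:regular}
There is an $\omega$-regular language $L$, closed under equivalence, with $\Tr(\DS_\eps)\subseteq L\subseteq\Tr(\DS_{\eps'})$.
\end{prop}
\begin{proof}
Take $\tau$ from Lemma~\ref{lem:long}, and call a move \emph{long} if it lasts at least $\tau$. For $P'\in\pieces_\tau$, let $W(*,P')$ be the set of type sequences of nonempty chains that last at most $h$ and end in $P'$. Define $W(P,P')$ in the same way, for chains that in addition begin with a long move from the piece $P$. Give the type $(S,S')$ the label $\lambda(S)$. Let $L$ be the closure under equivalence of the set of label words of all sequences in
\begin{equation}\label{eq:concat}
\bigcup_{P_1,P_2,\ldots}W(*,P_1)\,W(P_1,P_2)\,W(P_2,P_3)\cdots.
\end{equation}

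Consider an $\eps$-trajectory that has a word. Cut it into arcs of duration $h/2$, replace each by a chain from Lemma~\ref{lem:long}, and mark one long move in each chain. Cutting again just before the marked moves gives chains of duration at most $h$, as in \eqref{eq:concat}. Hence $\Tr(\DS_\eps)\subseteq L$.

Conversely, take chains that witness a member of \eqref{eq:concat}. Each ends in the piece in which the next begins with a long move. By Lemma~\ref{lem:realize}, they can be executed one after another by $\eps'$-arcs. The total duration is infinite, so $L\subseteq\Tr(\DS_{\eps'})$.

It remains to prove regularity. Call a type sequence \emph{consistent} if each type ends with the tile with which the next begins. For one of the sets $W$ above, let $W^{\downarrow}\supseteq W$ consist of the consistent sequences obtained from members of $W$ by deleting letters other than the first and the last. By Higman's lemma \cite{Higman}, the subsequences of the words of any language over a finite alphabet form a regular language. Applying this for each choice of first and last letter shows that $W^\downarrow$ is regular.

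By consistency, a maximal deleted block leads from a tile $S$ back to $S$, so it can be merged into one move of type $(S,S)$. This preserves the first move, the endpoint and the duration of the chain, and the new letter has the same label as its successor. Thus $W^\downarrow$ and $W$ have the same label words up to equivalence. Replacing each $W$ by $W^\downarrow$ makes \eqref{eq:concat} $\omega$-regular and leaves $L$ unchanged.
\end{proof}

\section{Construction of Barrier Certificates}\label{sec:bc}

We begin with two lemmas that produce polynomials. The first blocks passages between sets that may touch along singular boundaries.

\begin{lem}\label{lem:separate}
Let $A,A'\subseteq\X$ be semialgebraic, $Z=A\cap\cl{A'}$, $g$ any polynomial field, and $0\le\eps_0<\eps_1$. Suppose there are no sequences $z_k\in Z$, $y_k\in A'$ and $t_k\to0^+$ with
\[
z_k\to x\in Z,\quad\frac{y_k-z_k}{t_k}\to v,\quad|v-g(x)|<\eps_1.
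\]
Then $A$ and $A'$ have finite semialgebraic partitions such that, for all parts $U\subseteq A$ and $U'\subseteq A'$, some polynomial $B$ satisfies $B\ge0$ on $U'$ and
\[
B=0,\quad\nabla B\cdot g+\eps_0|\nabla B|<0\quad\text{on }U\cap\cl{U'}.
\]
\end{lem}
\begin{proof}
Choose $\kappa\in(0,1/2]$ with $3\kappa(\max_\X|g|+\eps_0)<\eps_1-\eps_0$, and a finite set $\Xi$ that comes within $\kappa$ of every vector of norm at most $2$. Decompose $Z$ by (F1). For one of the sets $M$, with defining map $G$ and Jacobian $J=DG$, define the polynomials
\[
B_{M,\xi}=\xi^{\top}J^{\top}\mathrm{adj}(JJ^{\top})\,G,\qquad\xi\in\Xi.
\]
They vanish on $M$. At $x\in M$ their gradients are $\Delta(x)\,\pr_x\xi$, where $\Delta=\det(JJ^\top)>0$ and $\pr_x$ is the orthogonal projection onto the normal space of $M$. Put
\[
\Xi(x)=\{\xi\in\Xi\mid\pr_x\xi\cdot g(x)+\eps_0|\pr_x\xi|<0\}.
\]

We claim that, for each $x\in M$, every $y\in A'$ sufficiently close to $x$ satisfies $B_{M,\xi}(y)\ge0$ for some $\xi\in\Xi(x)$. Suppose that points $y_k\to x$ of $A'$ violate this. For large $k$, $y_k$ has a nearest point $x_k$ in the submanifold $M$, and $x_k\to x$. Put $s_k=|y_k-x_k|$. Along a subsequence, either all $s_k=0$, in which case we set $\nu=0$, or $(y_k-x_k)/s_k$ tends to a unit normal $\nu$ at $x$.

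The open ball $K$ of radius $\eps_1$ about $g(x)$ misses the cone $T_xM+\reals_{\ge0}\nu$. Indeed, if $v\in K\cap T_xM$, then $M\subseteq\cl{A'}$ gives points $x+tv+o(t)$ of $A'$, contrary to the hypothesis. (In particular, $M$ has positive codimension.) Suppose next that $v=u+a\nu\in K$ with $u\in T_xM$, $a>0$ and $\nu\ne0$. Put $t_k=s_k/a$. A chart of $M$ gives points $z_k=x_k-t_ku+o(t_k)$ in $M$. Then $(y_k-z_k)/t_k\to v$, again contrary to the hypothesis.

Separating the ball from the cone gives a unit normal $\xi_0$ with $\xi_0\cdot\nu\ge0$ and $\xi_0\cdot g(x)\le-\eps_1$. Take $\xi\in\Xi$ within $\kappa$ of $\xi_0+2\kappa\nu$. Then $|\pr_x\xi-\xi_0|\le3\kappa$, so $\xi\in\Xi(x)$ by the choice of $\kappa$. If $\nu=0$, then $B_{M,\xi}(y_k)=0$. Otherwise $\xi\cdot\nu\ge\kappa$, and for large $k$
\[
B_{M,\xi}(y_k)=s_k\big(\Delta(x)\,\xi\cdot\nu+o(1)\big)>0.
\]
This contradiction proves the claim.

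Partition each $M$ by the value of $\Xi(x)$, and add $A\setminus Z$ as a further part of $A$. Partition $A'$ by the signs of all $B_{M,\xi}$. If $U\cap\cl{U'}=\emptyset$, take $B=0$. Otherwise $U$ lies in some $M$. The claim at a point $x\in U\cap\cl{U'}$ gives $\xi\in\Xi(x)$ with $B_{M,\xi}\ge0$ somewhere on $U'$, hence on all of $U'$. Since $\Xi(\cdot)$ is constant on $U$, we can take $B=B_{M,\xi}$.
\end{proof}

The second lemma is a converse theorem of a classical kind (compare \cite{Sullivan,PR}). We prove the version that we need.

\begin{lem}\label{lem:transient}
If a compact set $Y\subseteq\X$ contains no $\eps$-arc of duration $h$, then some polynomial $V$ has $\partial_\eps V<0$ on $Y$.
\end{lem}
\begin{proof}
Extend $f$ to a bounded, uniformly continuous field on $\reals^n$. By the Arzel\`a--Ascoli theorem, there is $r>0$ such that every Lipschitz curve on $[0,h]$ with $|\dot x-f(x)|\le\eps+r$ has a point at distance more than $2r$ from $Y$. Speeds are bounded, so all these curves spend at least some fixed time $c>0$ at distance at least $r$ from $Y$. Choose a continuous $w\le1$ that equals $1$ within distance $r/2$ of $Y$ and $-h/c$ at distance at least $r$. Then $\int_0^hw(x(t))\,dt\le0$ along these curves.

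Let $W(z)$ be the supremum of $\int w(x(t))\,dt$ over the piecewise affine curves from $z$, of any finite duration including zero, that satisfy $|\dot x-f(x)|<\eps+r$ on each closed segment. Then $0\le W\le h$. Small translates of such a curve are curves of the same kind, so $W$ is lower semicontinuous. For $x\in Y$ and $|v-f(x)|\le\eps$, prefixing a segment gives
\[
W(x+z)\ge t+W(x+z+tv)
\]
whenever $|z|$ and $t\ge0$ are below a bound independent of $x$ and $v$. Convolution with a narrow smooth probability density therefore gives a smooth $V_0$ with $\partial_\eps V_0\le-1$ on $Y$. Approximate $V_0$ by a polynomial in the $C^1$ norm on a ball containing $\X$.
\end{proof}

We now treat one automaton at a time. An \emph{$\eps'$-lasso} is an $\eps'$-trajectory that follows a semialgebraic arc and then repeats a closed semialgebraic arc forever.

\begin{prop}\label{prop:alternative}
Let $0\le\eps<\eps'$, and let $\A$ be an NBA whose language is closed under equivalence. At least one of the following holds.
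\begin{itemize}
\item[(a)] Some polynomial barrier system $\BS$ at level $\eps$ satisfies $\lang(\BS)\cap\lang(\A)=\emptyset$.
\item[(b)] Some $\eps'$-lasso has a word in $\lang(\A)$.
\end{itemize}
\end{prop}
\begin{proof}
A \emph{configuration} is a triple $(x,q,j)\in\X\times Q\times\{0,1\}$, and its \emph{mode} is $(S(x),q,j)$. The bit $j$ records a visit to $F$. We allow two kinds of passage from $(x,q,j)$ to $(y,q',j')$. In an \emph{idle} passage the two modes are equal. In a \emph{step}, $q\xrightarrow{\lambda(x)}q'$, with $j'=1$ if $q\in F$ and $j'=j$ otherwise. Whether a passage is allowed depends only on the two modes.

An allowed passage is a \emph{move} if there is a move from $x$ to $y$. It is a \emph{link} if a semialgebraic $\eps'$-arc of positive duration leads from $x$ to $y$ with word $\lambda(x)\lambda(y)$. By Lemma~\ref{lem:realize}, moves are links. Let $\Reach(C)$ be the set of configurations reachable from $C$ by zero or more links, and put $C_0=\X\times Q_0\times\{0\}$.

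Assume that (b) fails. Then
\begin{equation}\label{eq:nolasso}
\begin{split}
&(x,q,j)\in\Reach(C_0)\\
&\qquad\Longrightarrow\ (x,q,1)\notin\Reach(\{(x,q,0)\}).
\end{split}
\end{equation}
Otherwise, follow the first sequence of links and repeat the arcs of the second forever. The starting points of the links spell a word of this lasso. Omitting the idle links gives an equivalent word, on which the steps form an accepting run.

\emph{1) Semialgebraic invariants.} Let $N=2|\tiles||Q|$ be the number of modes, and put $\tau=h/(2N)$. We use the pieces $\pieces_\tau$, and call a move long if it lasts at least $\tau$. We claim that for each semialgebraic set $C$ of configurations there is a semialgebraic set $I$, closed under moves, with $C\subseteq I\subseteq\Reach(C)$.

Let $R$ be the union of the sets $P\times\{(q,j)\}$, $P\in\pieces_\tau$, that meet $\Reach(C)$. Let $I_0$ consist of $C$ and the ends of the long moves that start in $R$. Both sets are semialgebraic, and $I_0\subseteq\Reach(C)$ by Lemma~\ref{lem:realize}. Let $I$ be the closure of $I_0$ under moves. Then $I\subseteq\Reach(C)\subseteq R$.

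Consider a sequence with the fewest moves that leads from $I_0$ to a given member of $I$. It has no long move, since the end of that move would lie in $I_0$. If it had at least $2N$ moves, two of its configurations numbered $0,2,\dots,2N$ would share a mode. The moves between them last less than $2N\tau=h$, so they could be merged into one idle move, contrary to minimality. Thus all of $I$ is reached from $I_0$ in fewer than $2N$ moves, and $I$ is semialgebraic.

Apply the claim to $C_0$, obtaining $I_*$. For each piece $P$ and each $q\in Q$, apply it also to the set of ends of the long idle moves from $P\times\{(q,0)\}$, obtaining $I_{P,q}$. By Lemma~\ref{lem:realize},
\begin{equation}\label{eq:IPq}
I_{P,q}\subseteq\Reach(\{(x,q,0)\})\quad\text{for every }x\in P.
\end{equation}

\emph{2) Blocking.} For each of these finitely many sets $I$, and each allowed passage between modes $(S,q,j)$ and $(S',q',j')$, put
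\begin{align*}
A&=\{x\in S\mid(x,q,j)\in I\},\\
A'&=\{y\in S'\mid(y,q',j')\notin I\}.
\end{align*}
There is no move from a point of $A$ to a point of $A'$. Hence Lemma~\ref{lem:separate} applies to $(A,A',g)$, with $\eps_0=\eps+\delta$ and $\eps_1=\eps+3\delta$: forbidden sequences would give $z_k\prec_{t_k}y_k$ for large $k$, with $z_k\in\cl{S'}$. It also applies to $(A',A,-g)$, where they would give $y_k\prec_{t_k}z_k$ with $z_k\in\cl{S}$.

Let $\cells$ be a finite semialgebraic partition such that all tiles, and all parts produced by these applications, are unions of cells. Consider cells $T\subseteq A$ and $T'\subseteq A'$. Since $|f-g|\le\delta$, the first application gives a polynomial satisfying (B1). The second gives, after a change of sign, one satisfying (B2). List all these pairs as blocked.

Each set $T\times\{(q,j)\}$ is now contained in or disjoint from each $I$. Containment is preserved along the edges of the product graph, with $j$ updated as in a step.

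\emph{3) Transience.} Fix an accepting component. For a tile $S$ and $q\in Q$, let $Y_{S,q}$ be the union of the cells $T\subseteq S$ such that $(T,q)$ is in the component. Suppose $x,y\in Y_{S,q}$ and $x\prec_t y$ with $t\ge\tau$. Then $(y,q,0)\in I_{P,q}$, where $P$ is the piece of $x$. The component contains a path from the node of $(y,q)$ to that of $(x,q)$ which leaves an accepting node on the way. Hence $(x,q,1)\in I_{P,q}$. The component is reachable, so $(x,q,j)\in I_*$ for some $j$. By \eqref{eq:IPq}, this contradicts \eqref{eq:nolasso}. Since \eqref{eq:prec} is open, there are no such $x,y$ in $\cl{Y_{S,q}}$ either.

Let $Y=\bigcup_{S,q}\cl{Y_{S,q}}$. If an $\eps$-arc on $[0,h]$ stayed in $Y$, two of its points at times $0,\tau,\dots,N\tau$ would lie in the same $\cl{Y_{S,q}}$. By (P1), this has just been excluded. Lemma~\ref{lem:transient} gives a polynomial that makes the cells of the component transient. Placing one such polynomial in $\mathcal V$ for each accepting component proves (a).
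\end{proof}

Propositions~\ref{prop:regular} and~\ref{prop:alternative} together give a barrier system that does not depend on the specification.

\begin{thm}\label{thm:main}
Let $\X$ be compact and semialgebraic, let $f$ be continuous, and let the regions be semialgebraic. For all $0\le\eps<\eps'$, there is a polynomial barrier system $\BS$ at level $\eps$ with
\[
\Tr(\DS_\eps)\subseteq\lang(\BS)\subseteq\Tr(\DS_{\eps'}).
\]
In particular, $\BS$ proves every $\LTLX$ formula satisfied by $\DS_{\eps'}$. A formula holds robustly if and only if it is proved by a polynomial barrier system at some positive level.
\end{thm}
\begin{proof}
Choose $\bar\eps\in(\eps,\eps')$. Proposition~\ref{prop:regular}, for the levels $\bar\eps<\eps'$, gives $L$ with $\Tr(\DS_{\bar\eps})\subseteq L\subseteq\Tr(\DS_{\eps'})$. Apply Proposition~\ref{prop:alternative}, for the levels $\eps<\bar\eps$, to an NBA for the complement of $L$. Alternative (b) is impossible, so we obtain $\BS$ with $\lang(\BS)\subseteq L$. Proposition~\ref{prop:sound} gives the remaining inclusion and the ``if'' part of the last assertion.
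\end{proof}

\section{$\LTLX$ Verification Procedure}\label{sec:proc}

Suppose that $f$ is polynomial and that $f$, $\X$ and the regions are described with rational coefficients. Given $\varphi$ and a rational $\eps\ge0$, interleave the following two searches.
\begin{enumerate}
\item Enumerate templates for polynomial barrier systems. A template fixes Boolean formulas and labels for the cells, the blocked pairs, the sets of cells required to be transient, and the degrees of all polynomials. If it passes the graph test of Section~\ref{sec:sound}, decide whether some choice of coefficients makes it valid at level $\eps$. If so, report $\DS_\eps\models\varphi$.
\item Enumerate templates for two semialgebraic arcs, together with nonempty finite words $u,v$ such that $uv^\omega\not\models\varphi$. Decide whether some choice of coefficients gives arcs that have the words $u$ and $v$ and form an $\eps$-lasso. If so, report $\DS_\eps\not\models\varphi$.
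\end{enumerate}
Each decision concerns a first-order sentence over the real field, so both searches are effective.

\begin{cor}\label{cor:decide}
The procedure never reports a wrong answer, and it terminates whenever $\eps\ne\eps^*(\varphi)$. For any rational $c>0$, the number $\min\{\eps^*(\varphi),c\}$ can be computed to any prescribed accuracy.
\end{cor}
\begin{proof}
Correctness follows from Proposition~\ref{prop:sound}. Let $\A$ be an NBA for $\neg\varphi$. If $\eps<\eps^*$, apply Proposition~\ref{prop:alternative} to $\eps$ and a level in $(\eps,\eps^*)$. Then (b) fails, so the first search succeeds. If $\eps>\eps^*$, apply it to a level in $(\eps^*,\eps)$ and $\eps$. Then (a) fails, so the second search succeeds. Finally, for any rationals $\eps<\eps'$, run the first search at $\eps$ and the second at $\eps'$. One of them succeeds and shows that $\eps^*\ge\eps$ or $\eps^*\le\eps'$. Repeated trisection of $[0,c]$ gives the approximation.
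\end{proof}

For some specifications, robustness is automatic. Call a formula \emph{open} if it is built with $\wedge$, $\vee$ and $\until$ from $\mathit{True}$ and from literals whose truth sets are open in $\X$. For instance, if $\reg{p}$ is closed and $\reg{q}$ is open, then $\always(p\Rightarrow\eventually q)$ and $\always\eventually q$ have the form $\always\psi$ with $\psi$ open.

\begin{cor}\label{cor:open}
Let $f$ be analytic near $\X$, and let $\varphi$ be $\psi$ or $\always\psi$ with $\psi$ open. Then $\DS_0\models\varphi$ if and only if some polynomial barrier system proves $\varphi$.
\end{cor}
\begin{proof}
Suffixes of traces are traces, so $\DS_\eps\models\always\psi$ if and only if $\DS_\eps\models\psi$. By Proposition~\ref{prop:sound} and Theorem~\ref{thm:main}, it suffices to show that $\DS_0\models\psi$ implies $\eps^*(\psi)>0$.

Interpret open formulas directly on continuous curves $x:[0,\infty)\to\X$, where $\psi_1\until\psi_2$ holds at time $s$ if $\psi_2$ holds at some $t\ge s$ and $\psi_1$ holds on $[s,t)$. By induction, truth is an open condition on $(x,s)$, for locally uniform convergence. For $\until$, a witness $t>s$ can be decreased slightly, after which $\psi_1$ holds on the compact interval $[s,t]$.

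If $x$ has a word, truth at $s\in J_i$ agrees with truth at position $i$, again by induction. The only case needing attention is a witness position $j>i$ with $t=\inf J_j\notin J_j$. There $\psi_1$ holds at $t$, hence slightly beyond $t$, which supplies a witness time.

Now suppose that for every $k$ some $(1/k)$-trajectory has a word violating $\psi$. A locally uniform limit of a subsequence is a $0$-trajectory on which $\psi$ fails. It is analytic and therefore has a word. Thus $\DS_0\not\models\psi$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The Remaining Source of Incompleteness}

Theorem~\ref{thm:main} leaves out only the critical level. We show that this is a limitation of the problem itself. Recall that a set of integers is $\Sigma^1_1$ if it has the form $\{e\mid\exists c\in\mathbb N^{\mathbb N}\ R(e,c)\}$ with $R$ arithmetical. The complements of these sets are the $\Pi^1_1$ sets, and a $\Pi^1_1$-complete set is not $\Sigma^1_1$ \cite{Rogers}. Our proof combines Richardson's use of sines to detect integers \cite{Richardson} with the encoding of infinite branches by recurrence, as in \cite{Harel}.

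\begin{thm}\label{thm:hard}
There are a cubic vector field with integer coefficients on a cube, a semialgebraic region $\reg{p_0}$, and a computable sequence of semialgebraic sets $Z_e$, all defined over the rationals, such that the set of $e$ for which
\[
\DS_0\models p_0\Rightarrow\eventually\always\neg p_1\quad\text{when }\reg{p_1}=Z_e
\]
is $\Pi^1_1$-complete.
\end{thm}
\begin{proof}
There is a uniformly computable sequence of trees $\Gamma_e$ on the positive integers such that $\{e\mid\Gamma_e\text{ has no infinite branch}\}$ is $\Pi^1_1$-complete \cite[Ch.~16]{Rogers}. Call a binary string $w$ \emph{$e$-good} if it ends in $0$ and the lengths of its maximal blocks of ones, in order, form a node of $\Gamma_e$. Write $0.w$ for the corresponding binary fraction. Every recursively enumerable relation is Diophantine \cite{Matiyasevich}. Hence there is an integer polynomial $H$, of degree $d\ge1$, such that for integers $m_1,m_2$ the equation $H(e,m_1,\dots,m_k)=0$ is solvable in integers $m_3,\dots,m_k$ exactly when $m_2=2^{|w|}$ and $m_1/m_2=0.w$ for an $e$-good $w$.

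The state has coordinates $\alpha,\rho$ and $\beta_i,u_i,v_i,s_i,c_i$ for $0\le i\le k$, all in $[-1,1]$. The dynamics are
\begin{align*}
\dot\alpha&=\dot\beta_i=0,&\dot\rho&=-\rho^3,\\
\dot u_i&=\rho\beta_iv_i,&\dot v_i&=-\rho\beta_iu_i,\\
\dot s_i&=(\rho u_i+\beta_iv_i)c_i,&\dot c_i&=-(\rho u_i+\beta_iv_i)s_i.
\end{align*}
The region $\reg{p_0}$ is given by $\alpha,\beta_i\in[0,1]$, $\rho=v_i=c_i=1$ and $u_i=s_i=0$. With $r=\sqrt{1+2t}$, solutions from this region satisfy
\[
\rho=1/r,\quad u_i=\sin(\beta_i(r-1)),\quad s_i=\sin(ru_i),
\]
and $v_i,c_i$ are the corresponding cosines. They stay in the cube and, being analytic, have words. Define $Z_e$ by $u_2\ne0$ and
\begin{gather*}
3\rho<u_0<4\rho,\qquad|s_i|<\rho^{d+2}\quad(0\le i\le k),\\
|H(e,u_1/u_0,\dots,u_k/u_0)|<1/2,\\
\rho/2<\alpha-u_1/u_2<5\rho/2.
\end{gather*}
We show that some solution from $\reg{p_0}$ visits $Z_e$ at arbitrarily large times if and only if $\Gamma_e$ has an infinite branch.

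Consider such a solution. At a visit with large $r$, we have $ru_i=\pi m_i+O(r^{-d-2})$ for integers $m_i$ with $m_0=1$ and $|m_i|\le r/3$. So $u_i/u_0=m_i+O(r^{-d-1})$, and the integer $H(e,m_1,\dots,m_k)$ has absolute value at most $1/2+O(r^{-2})$. It is therefore zero, and $m_1,m_2$ encode an $e$-good string $w$. Since $u_1/u_2=0.w+O(r^{-2})$, we get
\[
0<\alpha-0.w<3/r\le2^{-|w|}.
\]
Thus $w$ is a prefix of the binary expansion of $\alpha$, and a further digit $1$ occurs after it. Each $w$ serves only for bounded $r$. So the expansion has infinitely many $e$-good prefixes and infinitely many blocks of ones. The lengths of the blocks form a branch.

Conversely, let $n_1,n_2,\ldots$ be a branch. We construct $e$-good strings $w_j$ and nested nondegenerate closed intervals for each $\beta_i$, starting from $w_1=1^{n_1}0$ and $[0,1]$. Given $w_j$, take a corresponding zero $(m_1,\dots,m_k)$ of $H(e,\cdot)$ and put $m_0=1$. Choose $N>|w_j|$ so large that $r_j=2^N$ exceeds $\pi\max_i|m_i|$ and $\beta\mapsto\sin(\beta(r_j-1))$ maps the interior of each current interval onto $[-1,1]$. Pick interior values $\beta_i$ with $ru_i=\pi m_i$ at $r=r_j$. The state at $r=r_j$ then lies in $Z_e$ for every
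\begin{equation}\label{eq:alpha}
\alpha\in0.w_j+[1/r_j,\,2/r_j].
\end{equation}
The conditions defining $Z_e$ are open, so this remains true for all $\beta_i$ in smaller intervals, which become the current ones. Form $w_{j+1}$ by padding $w_j$ with zeros to length $N-1$ and appending $1^{n_{j+1}}0$. The number $\alpha=\lim_j0.w_j$ satisfies \eqref{eq:alpha} for all $j$. With each $\beta_i$ in the intersection of its intervals, the solution visits $Z_e$ at every $r_j$, and $r_j\to\infty$.
\end{proof}

\begin{cor}\label{cor:norule}
Consider a proof rule whose certificates are coded by elements of $\mathbb N^{\mathbb N}$, with validity an arithmetical relation between instance and code. It cannot be both sound and complete on the instances of Theorem~\ref{thm:hard}.
\end{cor}
\begin{proof}
The set of provable instances is $\Sigma^1_1$.
\end{proof}

This covers any rule that asks for finitely or countably many $C^1$ functions, subject to an effective list of universally quantified Boolean combinations of polynomial inequalities in states, function values and first derivatives. Indeed, one sequence of integers codes rational approximations of all the functions. The set on which a premise fails is an effective countable union of compact sets, and the emptiness of each is arithmetical in the code. Likewise, the first search of Section~\ref{sec:proc} succeeds on a recursively enumerable set of instances. Hence Theorem~\ref{thm:main} is false for $\eps=\eps'=0$, and the exception in Corollary~\ref{cor:decide} cannot be dropped.

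\subsection{Computational Complexity}

For polynomial $f$, each condition on a given polynomial barrier system reduces to the emptiness of finitely many basic semialgebraic sets. It therefore has a sum-of-squares proof by the Positivstellensatz \cite[Sec.~4.4]{BCR}. However, we do not give a convex formulation of the joint search for cells and certificates, and we prove no bound on their number or degrees. The procedure of Section~\ref{sec:proc} establishes decidability and is not meant as a practical implementation.

\subsection{Comparison to Abstractions and Open Questions}

A barrier system induces a finite graph. Unlike the abstractions of \cite{Liu19}, it has no sampling period, and its cells follow the regions exactly. It can be as coarse as the signs of a few functions, as in Proposition~\ref{prop:subsume}, although our general construction is large. For a given formula, a barrier system is found effectively. The formula-independent system of Theorem~\ref{thm:main} is only shown to exist, since Proposition~\ref{prop:regular} uses compactness and Higman's lemma. We leave its computation open, along with the extension to control synthesis.

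\section{Example}

In Example~\ref{ex:run}, take the cells $T_-=[-2,0)$ and $T_+=[0,2]$, and let $\eps<1$. The polynomial $B(x)=-x$ satisfies
\[
\partial_\eps B(x)=x-1+\eps<0\quad\text{on }[-2,0].
\]
We have $T_+\cap\cl{T_-}=\{0\}$ and $\cl{T_+}\cap T_-=\emptyset$. So $B$, together with $B'=0$, blocks $(T_+,T_-)$. The choice $\mathcal V=\{B\}$ makes $\{T_-\}$ transient. The admissible sequences are then $T_-^*T_+^\omega$, and
\[
\lang(\BS)=\emptyset^*\{p\}^\omega=\Words(\varphi).
\]
One linear function thus proves $\DS_\eps\models\varphi$ for all $\eps<1$. On the other hand, $x(t)=-e^{-t}$ is a $1$-trajectory that never reaches $\reg{p}$. Hence $\eps^*(\varphi)=1$.

\section{Conclusions}

Automata and barrier certificates become complete once the certificates may subdivide the regions and witness progress. On a compact semialgebraic domain, finitely many polynomials prove all next-free temporal properties that tolerate a prescribed positive disturbance, with no relaxation of the atomic propositions. For each formula at most one disturbance level is left out, and no arithmetically checkable proof rule removes this exception in general.

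\begin{thebibliography}{99}

\bibitem{WTL} T.~Wongpiromsarn, U.~Topcu, and A.~Lamperski, ``Automata theory meets barrier certificates: Temporal logic verification of nonlinear systems,'' arXiv:1403.3524, 2014.

\bibitem{PJ} S.~Prajna and A.~Jadbabaie, ``Safety verification of hybrid systems using barrier certificates,'' in \emph{Hybrid Systems: Computation and Control}, 2004, pp.~477--492.

\bibitem{Fraenzle} M.~Fr\"anzle, ``Analysis of hybrid systems: An ounce of realism can save an infinity of states,'' in \emph{Computer Science Logic}, 1999.

\bibitem{DPR} W.~Damm, G.~Pinto, and S.~Ratschan, ``Guaranteed termination in the verification of LTL properties of non-linear robust discrete time hybrid systems,'' \emph{Int. J. Found. Comput. Sci.}, vol.~18, no.~1, pp.~63--86, 2007.

\bibitem{Liu17} J.~Liu, ``Robust abstractions for control synthesis: Robustness equals realizability for linear-time properties,'' arXiv:1803.01387, 2018.

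\bibitem{Liu19} J.~Liu, ``Robust decidability of sampled-data control of nonlinear systems with temporal logic specifications,'' arXiv:1903.06368, 2019.

\bibitem{PQ} A.~Platzer and L.~Qian, ``Differential equation inductive robustness axiomatization,'' arXiv:2606.18685, 2026.

\bibitem{PR} S.~Prajna and A.~Rantzer, ``Convex programs for temporal verification of nonlinear dynamical systems,'' \emph{SIAM J. Control Optim.}, vol.~46, no.~3, pp.~999--1021, 2007.

\bibitem{Ratschan} S.~Ratschan, ``Converse theorems for safety and barrier certificates,'' \emph{IEEE Trans. Autom. Control}, vol.~63, no.~8, pp.~2628--2632, 2018.

\bibitem{Meng} Y.~Meng, Y.~Li, M.~Fitzsimmons, and J.~Liu, ``Smooth converse Lyapunov-barrier theorems for asymptotic stability with safety constraints and reach-avoid-stay specifications,'' \emph{Automatica}, vol.~144, 2022.

\bibitem{DM} R.~Dimitrova and R.~Majumdar, ``Deductive control synthesis for alternating-time logics,'' in \emph{Int. Conf. on Embedded Software}, 2014.

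\bibitem{HS} H.~Han and R.~G. Sanfelice, ``Linear temporal logic for hybrid dynamical systems: Characterizations and sufficient conditions,'' arXiv:1807.02574, 2018.

\bibitem{MTZ} V.~Murali, A.~Trivedi, and M.~Zamani, ``Closure certificates,'' arXiv:2305.17519, 2023.

\bibitem{MTZ2} V.~Murali, A.~Trivedi, and M.~Zamani, ``Co-B\"uchi barrier certificates for discrete-time dynamical systems,'' arXiv:2311.07695, 2023.

\bibitem{KMMS} A.~Bahari Kordabad, R.~Majumdar, M.~H. Mamduhi, and S.~Soudjani, ``Complete certificates for temporal specifications on stochastic differential equations,'' arXiv:2611.41713, 2026.

\bibitem{BK} C.~Baier and J.-P. Katoen, \emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{PWW} D.~Peled, T.~Wilke, and P.~Wolper, ``An algorithmic approach for checking closure properties of temporal logic specifications and $\omega$-regular languages,'' \emph{Theoret. Comput. Sci.}, vol.~195, pp.~183--203, 1998.

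\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{KP} K.~Kurdyka and A.~Parusi\'nski, ``Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture,'' \emph{Adv. Stud. Pure Math.}, vol.~43, pp.~137--177, 2006.

\bibitem{Tiwari} A.~Tiwari, ``Abstractions for hybrid systems,'' \emph{Formal Methods in System Design}, vol.~32, pp.~57--83, 2008.

\bibitem{BBW} G.~Batt, C.~Belta, and R.~Weiss, ``Model checking liveness properties of genetic regulatory networks,'' in \emph{Tools and Algorithms for the Construction and Analysis of Systems}, 2007.

\bibitem{Bartle} R.~G. Bartle, \emph{A Modern Theory of Integration}. American Mathematical Society, 2001.

\bibitem{KO} K.~Kurdyka and P.~Orro, ``Distance g\'eod\'esique sur un sous-analytique,'' \emph{Rev. Mat. Univ. Complut. Madrid}, vol.~10, pp.~173--182, 1997.

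\bibitem{Higman} G.~Higman, ``Ordering by divisibility in abstract algebras,'' \emph{Proc. London Math. Soc. (3)}, vol.~2, pp.~326--336, 1952.

\bibitem{Sullivan} D.~Sullivan, ``Cycles for the dynamical study of foliated manifolds and complex manifolds,'' \emph{Invent. Math.}, vol.~36, pp.~225--255, 1976.

\bibitem{Rogers} H.~Rogers, Jr., \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{Richardson} D.~Richardson, ``Some undecidable problems involving elementary functions of a real variable,'' \emph{J. Symbolic Logic}, vol.~33, pp.~514--520, 1968.

\bibitem{Harel} D.~Harel, ``Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness,'' \emph{J. ACM}, vol.~33, pp.~224--248, 1986.

\bibitem{Matiyasevich} Y.~Matiyasevich, \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\end{thebibliography}

\end{document}
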